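\documentclass[a4paper,USenglish]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\var}{\mathrm{var}}
\newcommand{\sol}{\operatorname{sol}}
\newcommand{\mix}{\operatorname{mix}}
\newcommand{\CSP}{\textup{CSP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the dichotomies for\\ compiling constraint languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkholz, Mengel and Wilhelm determined the constraint languages whose instances can be compiled into small circuits in decomposable negation normal form (DNNF). Strongly blockwise decomposable languages compile into free decision diagrams in polynomial time, and all other languages need DNNFs of exponential size. A uniform variant of the condition does the same for ordered decision diagrams and structured DNNFs.

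We give a short proof of both dichotomies. Our algorithms add one constraint at a time and use the previous diagram to build the next, so they do not need the theory of counting CSPs. A single greedy argument gives all lower bounds. The only outside result we use is the existence of expanders. The proof also reduces the size of the ordered diagrams on $n$ variables over a domain $D$ from $O(n^{\log|D|+1})$ to $|D|\,n$.
\end{abstract}

\section{Introduction}

In \emph{knowledge compilation}, the solutions of a problem are stored in a data structure that answers queries about them quickly~\cite{DM02}. Common choices are ordered and free decision diagrams (ODDs and FDDs) and their generalizations, structured DNNFs~\cite{PD08} and DNNFs~\cite{Dar01}. Compilation can be expensive even for simple constraints: some monotone 2-CNF formulas have only DNNFs of exponential size~\cite{BCMS14}.

Berkholz, Mengel and Wilhelm~\cite{BMW} found out exactly which constraint languages avoid this blow-up. They proved one dichotomy for ODDs and structured DNNFs and another for FDDs and DNNFs (Theorems~\ref{thm:ODD} and~\ref{thm:FDD} below). Their algorithms call the counting algorithm of Dyer and Richerby~\cite{DR13}. To justify this, they extend their decomposability condition from pairs of variables to pairs of sets of variables and deduce that the language is strongly balanced. Their ODDs come from a centroid recursion on a tree of binary constraints. Their lower bounds have three cases, two handled by counting solutions under local modifications and one by a fooling set.

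We prove both theorems in full, with three simplifications.
\begin{itemize}
\item \emph{No counting algorithm is needed.} To build a diagram, it suffices to know which partial assignments extend to solutions. A diagram for the instance without its last constraint already tells us this (Lemma~\ref{lem:oracle}).
\item \emph{The tree can be taken to be a path} (Lemma~\ref{lem:path}). An ODD therefore only has to remember the last value it has read.
\item \emph{There is only one lower bound argument.} Every failure of decomposability shows up in a local piece of the relation that is not a product (Lemma~\ref{lem:local}). Given a few rectangles, we greedily plant tuples from this piece on edges of an expander and obtain a solution that lies in none of them (Lemma~\ref{lem:greedy}).
\end{itemize}
The further results of~\cite{BMW}, on the Boolean domain and on deciding and separating the two conditions, are not treated here.

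\subparagraph*{Further related work.}
We keep several ingredients of~\cite{BMW} and give proofs for them: closure under projection and selection, the recursion that builds FDDs, and the hard instances. Our path lemma sharpens their tree structure lemma. Rectangle covers were connected to structured DNNFs in~\cite{PD10} and to DNNFs in~\cite{BCMS16}; Lemma~\ref{lem:rectangles} is a version of the variant used in~\cite{BMW}.

Maintaining a compact representation while constraints are added is familiar from algorithms for Mal'tsev constraints~\cite{BD06,DR13}, and we take the term \emph{extension oracle} from~\cite{LW18}. Our lower bound follows the plan of Razgon~\cite{Raz16} and Bova et al.~\cite{BCMS14} for monotone 2-CNF formulas: each bottleneck of a representation forbids many local patterns, so a few bottlenecks cannot account for all solutions. They finish with a probabilistic and a counting argument, respectively. We finish with the classical greedy covering argument, see e.g.~\cite{Lov75}.

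\subparagraph*{Outline of the paper.}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:def} states the two theorems. Section~\ref{sec:properties} contains three short lemmas on decomposability. The algorithms are in Section~\ref{sec:algorithms} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Constraints.}
The finite domain $D$ is fixed. We view a \emph{constraint} on a finite set $X$ of variables as a set $S\subseteq D^X$ of assignments. Its \emph{projection} to $Y\subseteq X$ is $\pi_YS:=\{\alpha|_Y\mid\alpha\in S\}$. For a partial assignment $\beta$, the \emph{selection} $S|_\beta$ consists of the members of $S$ that extend $\beta$. We abbreviate
\[
S_x:=\{\alpha(x)\mid\alpha\in S\},\qquad S_{xy}:=\{(\alpha(x),\alpha(y))\mid\alpha\in S\},
\]
and write $\alpha[x\mapsto a]$ for $\alpha$ with the value of $x$ changed to $a$.

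\subparagraph*{Splitting.}
For $V\subseteq X$, let $\mix_V(\alpha,\beta)$ agree with $\alpha$ on $V$ and with $\beta$ elsewhere. We say that $S$ \emph{splits along} $V$ if $\mix_V(\alpha,\beta)\in S$ for all $\alpha,\beta\in S$. Equivalently, $S=\pi_VS\times\pi_{X\setminus V}S$. A set \emph{separates} $x$ and $y$ if it contains exactly one of them. The following facts are immediate.
\begin{itemize}
\item[(S1)] If $S$ splits along $V$ and along $V'$, then it splits along $X\setminus V$ and along $V\cap V'$. (For the latter, mix twice.)
\item[(S2)] If $S$ splits along $V$, then $S|_\beta$ splits along $V$ and $\pi_YS$ splits along $V\cap Y$.
\item[(S3)] If $S$ splits along a set separating $x$ and $y$, then $S_{xy}=S_x\times S_y$.
\end{itemize}

\subparagraph*{Instances and pp-definability.}
A \emph{constraint language} $\Gamma$ is a finite set of relations on $D$. A \emph{$\CSP(\Gamma)$-instance} $I$ has a set $X$ of variables and a list of constraints $Q(x_1,\dots,x_k)$ with $Q\in\Gamma$ and $x_i\in X$, where variables may repeat. Its solution set is $\sol(I)\subseteq D^X$. Its size $\|I\|$ is $|X|$ plus the total length of the constraints. A constraint is \emph{pp-definable} over $\Gamma$ if it is a projection of the solution set of a $\CSP(\Gamma\cup\{=\})$-instance.

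\subparagraph*{DNNF.}
Consider a circuit with one output, whose inputs are constants or tests $x\mapsto a$, and whose gates are $\cup$-gates (disjunctions) and binary $\times$-gates (conjunctions). A test $x\mapsto a$ is true under $\alpha$ if $\alpha(x)=a$. The circuit \emph{represents} the set of assignments that make the output true, and its \emph{size} is its number of nodes. Let $\var(v)$ be the set of variables tested at or below the node $v$. The circuit is a \emph{DNNF} if the children $v_1,v_2$ of each $\times$-gate satisfy $\var(v_1)\cap\var(v_2)=\emptyset$.

A \emph{v-tree} is a rooted binary tree whose leaves are the variables; $\var(t)$ is the set of leaves at or below $t$. A DNNF is \emph{structured} if there is a v-tree that has, for each $\times$-gate with children $v_1,v_2$, two siblings $t_1,t_2$ with $\var(v_i)\subseteq\var(t_i)$. In~\cite{BMW}, each $\var(v)$ is required to equal some $\var(t)$. This implies our condition, so our lower bound covers that definition too.

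\subparagraph*{Decision diagrams.}
A \emph{decision diagram} is a directed acyclic graph with one source and with sinks $0$ and $1$; an unreachable sink is omitted. Each inner node is labeled by a variable and has one outgoing edge for each value in $D$. The diagram represents the assignments that lead from the source to the sink~$1$. It is an \emph{FDD} if no path reads a variable twice, and an \emph{ODD} if in addition all paths respect one order of the variables.

\section{Blockwise decomposability}\label{sec:def}

\begin{definition}[\cite{BMW}]\label{def:bd}
Let $x,y\in X$ be distinct. A constraint $S\subseteq D^X$ is \emph{blockwise decomposable in $x,y$} if it is a union of non-empty sets $S^1,\dots,S^k$ with $k\ge0$, called \emph{blocks}, such that
\begin{enumerate}
\item[(i)] assignments from different blocks differ both at $x$ and at $y$, and
\item[(ii)] each $S^i$ splits along a set $V_i$ that separates $x$ and $y$.
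\end{enumerate}
It is \emph{uniformly} blockwise decomposable in $x,y$ if the $V_i$ can be chosen equal. We omit ``in $x,y$'' when the condition holds for all pairs of distinct variables. A language $\Gamma$ is \emph{strongly (uniformly) blockwise decomposable} if all constraints that are pp-definable over $\Gamma$ are (uniformly) blockwise decomposable.
\end{definition}

The original wording asks that $S_{xy}=\bigcup_iA_i\times B_i$ with pairwise disjoint $A_i$ and pairwise disjoint $B_i$, and that the part of $S$ over each $A_i\times B_i$ satisfies~(ii). These parts are blocks in our sense. Conversely, given blocks, we can take $A_i:=S^i_x$ and $B_i:=S^i_y$ by (S3). So the two wordings agree.

We can now state the main theorems of~\cite{BMW}, with sharper size bounds in the first parts.

\begin{theorem}\label{thm:ODD}
For every constraint language $\Gamma$ the following hold.
\begin{enumerate}
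\item If $\Gamma$ is strongly uniformly blockwise decomposable, then every $\CSP(\Gamma)$-instance on $n$ variables can be compiled in polynomial time into an ODD with at most $|D|\,n$ inner nodes.
\item Otherwise, there are arbitrarily large $\CSP(\Gamma)$-instances $I$ for which every structured DNNF representing $\sol(I)$ has size $2^{\Omega(\|I\|)}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:FDD}
For every constraint language $\Gamma$ the following hold.
\begin{enumerate}
\item If $\Gamma$ is strongly blockwise decomposable, then every $\CSP(\Gamma)$-instance on $n$ variables can be compiled in polynomial time into an FDD with at most $|D|!\,n$ inner nodes.
\item Otherwise, there are arbitrarily large $\CSP(\Gamma)$-instances $I$ for which every DNNF representing $\sol(I)$ has size $2^{\Omega(\|I\|)}$.
\end{enumerate}
\end{theorem}

\section{Properties of the Decomposability Notions}\label{sec:properties}

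\begin{lemma}\label{lem:closure}
Projections and selections of a (uniformly) blockwise decomposable constraint are (uniformly) blockwise decomposable.
\end{lemma}
\begin{proof}
Apply the operation to each block and drop the blocks that become empty. Condition~(i) persists, and (ii) follows from (S2).
\end{proof}

The next lemma lets us forget about pp-definitions.

\begin{lemma}\label{lem:instances}
A language $\Gamma$ is strongly (uniformly) blockwise decomposable if and only if $\sol(I)$ is (uniformly) blockwise decomposable for every $\CSP(\Gamma)$-instance~$I$.
\end{lemma}
\begin{proof}
Solution sets are pp-definable, which gives one direction. For the other, identify the variables that are joined by equalities in a pp-definition. This shows that every pp-definable constraint arises from the solution set of a $\CSP(\Gamma)$-instance by duplicating variables and then projecting. By Lemma~\ref{lem:closure}, it remains to check that adding a duplicate $z'$ of a variable $z$ preserves both properties. For the pair $z,z'$, take one block for each value of $z$; these blocks split along $\{z\}$. For any other pair, we may assume by symmetry that it does not contain $z'$. Then we keep the old blocks and put $z'$ on the same side as~$z$.
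\end{proof}

For the lower bounds we need a witness that a constraint $R$ is not decomposable in $x,y$, even if $R$ has no block structure at all. For $(a,b)\in R_{xy}$ let
\[
R^{ab}:=\{r\in R\mid (r(x),b)\in R_{xy}\text{ and }(a,r(y))\in R_{xy}\}.
\]
Note that $R^{ab}$ is not empty.

\begin{lemma}\label{lem:local}
If every $R^{ab}$ splits along a set that separates $x$ and $y$, then $R$ is blockwise decomposable in $x,y$. If one such set works for all $(a,b)\in R_{xy}$, then $R$ is uniformly blockwise decomposable in $x,y$.
\end{lemma}
\begin{proof}
View $R_{xy}$ as a bipartite graph on two copies of $D$. If $(a',b)$, $(a,b)$ and $(a,b')$ are edges, then $a'\in R^{ab}_x$ and $b'\in R^{ab}_y$, so $(a',b')$ is an edge by (S3). Thus the ends of every path of length three are adjacent, and every connected component is complete bipartite. It follows that $R^{ab}$ consists of those $r\in R$ for which $(r(x),r(y))$ lies in the component of $(a,b)$. The distinct sets $R^{ab}$ are therefore blocks as in Definition~\ref{def:bd}.
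\end{proof}

\section{Algorithms}\label{sec:algorithms}

An \emph{extension oracle} for $S\subseteq D^X$ receives a partial assignment $\beta$ and tells whether $S|_\beta$ is empty. We first show that our algorithms may use such an oracle for free.

\begin{lemma}\label{lem:oracle}
Suppose that an algorithm $A$, given $X$ and an extension oracle for the solution set of any $\CSP(\Gamma)$-instance on $X$, builds an FDD for this set in time polynomial in $|X|$. Then the output of $A$ for $\sol(I)$ can be computed from $I$ in polynomial time without an oracle.
\end{lemma}
\begin{proof}
Let $S^{(j)}\subseteq D^X$ be the solution set of the first $j$ constraints of $I$. We run $A$ on $S^{(0)},S^{(1)},\dots$ in turn. The oracle for $S^{(0)}=D^X$ is trivial.

An FDD for $S^{(j-1)}$ provides an oracle for $S^{(j-1)}$: delete the edges that contradict $\beta$ and test whether the sink $1$ is still reachable. This is correct because no path reads a variable twice. To answer a query $\beta$ about $S^{(j)}$, go through the constantly many assignments $\beta'$ to the variables of the $j$-th constraint that satisfy it and are consistent with $\beta$, and ask whether some $\beta\cup\beta'$ extends to a member of $S^{(j-1)}$.

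Each diagram is built from scratch by $A$, so the same polynomial in $|X|$ bounds the size of all of them. Hence the total time is polynomial.
\end{proof}

\subsection{Construction of ODDs}

We say that $x$ is \emph{attached} to $y\neq x$ in $S$ if, for all $\alpha\in S$ and $a\in D$,
\[
(a,\alpha(y))\in S_{xy}\quad\Longrightarrow\quad\alpha[x\mapsto a]\in S.
\]

\begin{lemma}\label{lem:attached}
Let $S\subseteq D^X$ be uniformly blockwise decomposable and $|X|\ge2$. Then every $x\in X$ is attached to some $y$, and such a $y$ can be found in polynomial time from the binary projections of $S$.
\end{lemma}
\begin{proof}
We prove existence by induction on $|X|$, the case $|X|=2$ being trivial. Otherwise, take two distinct variables $u,v$ other than $x$, and a set $V$ separating them along which all blocks for $u,v$ split. By (S1) and symmetry, we may assume $x,u\in V$ and $v\notin V$. By Lemma~\ref{lem:closure} and induction, $x$ is attached to some $y$ in $\pi_VS$.

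Let $\alpha\in S$ and $(a,\alpha(y))\in S_{xy}$. By the choice of $y$, some $\beta\in S$ agrees with $\alpha[x\mapsto a]$ on $V$. Since $\beta(u)=\alpha(u)$, the assignments $\alpha$ and $\beta$ lie in the same block. This block contains $\mix_V(\beta,\alpha)=\alpha[x\mapsto a]$. So $x$ is attached to $y$ in $S$.

To find $y$, test for each candidate whether, for all $z\notin\{x,y\}$,
\[
(a,b)\in S_{xy}\text{ and }(b,c)\in S_{yz}\quad\Longrightarrow\quad(a,c)\in S_{xz}.
\]
If $x$ is attached to $y$, then $y$ passes the test. Conversely, let $y$ pass, and let $x$ be attached to $z\ne y$. For $\alpha\in S$ and $(a,\alpha(y))\in S_{xy}$, the test gives $(a,\alpha(z))\in S_{xz}$ and hence $\alpha[x\mapsto a]\in S$. So $x$ is attached to $y$ as well.
\end{proof}

\begin{lemma}[Path lemma]\label{lem:path}
Let $S\subseteq D^X$ be uniformly blockwise decomposable and $n=|X|\ge2$. From the binary projections of $S$ one can compute in polynomial time an order $x_1,\dots,x_n$ of $X$ such that
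\[
S=\{\alpha\in D^X\mid(\alpha(x_i),\alpha(x_{i+1}))\in S_{x_ix_{i+1}}\text{ for all }i<n\}.
\]
\end{lemma}
\begin{proof}
Choose $x_1$ arbitrarily. Given $x_1,\dots,x_i$ with $i<n$, let $X_i:=X\setminus\{x_1,\dots,x_{i-1}\}$. Use Lemmas~\ref{lem:closure} and~\ref{lem:attached} to find a variable $x_{i+1}$ to which $x_i$ is attached in $\pi_{X_i}S$.

The inclusion $\subseteq$ is clear. For $\alpha$ in the right-hand side, we show $\alpha|_{X_i}\in\pi_{X_i}S$ for $i=n-1,\dots,1$. For $i=n-1$ this holds by assumption. For smaller $i$, induction gives a member of $\pi_{X_i}S$ that agrees with $\alpha$ on $X_{i+1}$. By attachment, we may change its value at $x_i$ to $\alpha(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ODD}, part 1]
By Lemma~\ref{lem:oracle}, we may use an extension oracle for $S=\sol(I)$, which gives us the binary projections of $S$. The case $n\le1$ is trivial. Otherwise, the ODD reads the variables in the order of Lemma~\ref{lem:path}. It remembers the previous value and rejects as soon as two consecutive values do not form a pair in $S_{x_ix_{i+1}}$. This takes at most $|D|$ nodes per variable.
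\end{proof}

\subsection{Construction of FDDs}

As in~\cite{BMW}, we split off a factor and branch on one of its variables, which shrinks the ranges of all its other variables.

\begin{lemma}\label{lem:branch}
Let $T\subseteq D^Y$ be non-empty and blockwise decomposable, let $x\in Y$, and put
\[
C:=\{x\}\cup\{y\in Y\setminus\{x\}\mid T_{xy}\ne T_x\times T_y\}.
\]
Then $T$ splits along $C$, and $(T|_{x\mapsto a})_y\subsetneq T_y$ for all $a\in T_x$ and $y\in C\setminus\{x\}$.
\end{lemma}
\begin{proof}
By (i) and (S3), $T$ has a single block for $x,y$ exactly if $T_{xy}=T_x\times T_y$. So for each $y\notin C$, the set $T$ splits along some $V_y$ that contains $x$ but not $y$. By (S3) we have $C\subseteq V_y$. Hence $C=\bigcap_{y\notin C}V_y$, and $T$ splits along $C$ by (S1).

For $y\in C\setminus\{x\}$ there are at least two blocks. The selection $T|_{x\mapsto a}$ lies in one of them, so it loses the values that $y$ takes in the others.
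\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FDD}, part 1]
Again we may use an extension oracle for $S=\sol(I)$. If $S$ is empty, we output the sink~$0$. Otherwise, we recursively build FDDs for non-empty constraints $T=\pi_Y(S|_\beta)$, starting with $S$ itself. Such a $T$ is blockwise decomposable by Lemma~\ref{lem:closure}, and the oracle gives us its unary and binary projections.

For $Y=\emptyset$, return the sink $1$. Otherwise, pick $x\in Y$, compute the set $C$ of Lemma~\ref{lem:branch}, and recurse on
\[
T^a:=\pi_{C\setminus\{x\}}(T|_{x\mapsto a})\quad(a\in T_x)\qquad\text{and}\qquad T':=\pi_{Y\setminus C}T.
\]
Create a node for $x$ whose $a$-edge leads to the diagram for $T^a$ if $a\in T_x$, and to the sink $0$ otherwise. Identify the sinks $1$ of the diagrams for all $T^a$ with the source of the diagram for $T'$, and merge all sinks $0$. The result is an FDD, and it represents $T$ because $T$ splits along $C$.

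We claim that if $|T_y|\le d$ for all $y\in Y$, then this FDD has at most $d!\,|Y|$ inner nodes. By Lemma~\ref{lem:branch}, each variable takes at most $d-1$ values in $T^a$. So by induction on $|Y|$, the number of inner nodes is at most
\[
1+d\cdot(d-1)!\,(|C|-1)+d!\,(|Y|-|C|)\le d!\,|Y|.
\]
Taking $d=|D|$ gives the size bound. Every call with $Y\neq\emptyset$ creates a node and makes at most $|D|+1$ further calls, so the running time is polynomial in~$n$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Given sets of variables $Z\subseteq X$, call $Y\subseteq X$ \emph{balanced} if $|Z|/3\le|Y\cap Z|\le2|Z|/3$. We begin with the usual passage from circuits to rectangles~\cite{PD10,BCMS16,BMW}.

\begin{lemma}\label{lem:rectangles}
Let a DNNF of size $s$ represent $S\subseteq D^X$, and let $Z\subseteq X$ with $|Z|\ge2$. Then $S$ is a union of at most $s^2$ sets, each of which splits along a balanced set. If the DNNF is structured, then one balanced set works for all of them.
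\end{lemma}
\begin{proof}
Consider a path from the output down to a node $w$. Each $\times$-gate before $w$ has a child that the path does not move to; call these children the \emph{side nodes}. If $w$ and all side nodes are true, then so is the output. Suppose that $\var(w)$ is contained in $Y$ or disjoint from $Y$. Let $\mathfrak R(w,Y)$ be the set of assignments under which
\begin{itemize}
\item $w$ is true, and
\item on some path to $w$, all side nodes are true and have no variable in $Y$.
\end{itemize}
Then $\mathfrak R(w,Y)\subseteq S$. Each of the two conditions depends only on $Y$ or only on $X\setminus Y$, so $\mathfrak R(w,Y)$ splits along $Y$.

To cover a given $\alpha\in S$, we walk down from the output through nodes that are true under $\alpha$. At a $\cup$-gate we take any true child. At a $\times$-gate both children are true, and we choose as described below. Call a set \emph{heavy} if it contains more than $2|Z|/3$ variables of $Z$.

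\emph{General case.} Take the child with more variables in $Z$, and stop at the first node $w$ such that $\var(w)$ is not heavy. Let $v$ be the node before $w$. If $v$ is a $\times$-gate, then $Y:=\var(w)$ is balanced. If $v$ is a $\cup$-gate, obtain $Y$ by adding variables of the heavy set $\var(v)$ to $\var(w)$, one at a time, until the set is balanced. If $w$ is the output, do the same with $X$ in place of $\var(v)$. In all cases, whenever the path moves from a $\times$-gate to a child, the variables of this child include $Y$. So no side node has a variable in $Y$, and $\alpha\in\mathfrak R(w,Y)$. We can fix $Y$ once for each pair $(v,w)$ and once for the output, which leaves at most $s^2$ sets.

\emph{Structured case.} Descend in the v-tree, always to the child with more variables in $Z$, to the first node $t$ such that $Y:=\var(t)$ is not heavy. Then $Y$ is balanced. Stop the walk in the circuit at the first node $w$ such that $\var(w)$ is contained in $Y$ or disjoint from $Y$. At an earlier $\times$-gate $v$, only one child has variables in $Y$. Otherwise $t$ would be an ancestor of both siblings that belong to $v$, giving $\var(v)\subseteq Y$. We move to this child, and again $\alpha\in\mathfrak R(w,Y)$.
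\end{proof}

Our one outside ingredient is the existence of bipartite expanders of bounded degree. Any such family would do, and we fix a convenient one.

\begin{theorem}[Expanders]\label{thm:expanders}
There are $\gamma>0$ and arbitrarily large simple $3$-regular bipartite graphs $G=(Z,E)$ in which at least $\gamma|E|$ edges leave every set $W\subseteq Z$ with $|Z|/3\le|W|\le2|Z|/3$.
\end{theorem}

For instance, there are arbitrarily large such graphs with second eigenvalue $\lambda_2\le2\sqrt2$~\cite{MSS15}, and at least $(3-\lambda_2)|W|\,|Z\setminus W|/|Z|$ edges leave each set~$W$~\cite{AM85}.

\subsection{The greedy argument}

Fix a $\CSP(\Gamma)$-instance $J$ with variable set $U$ and solution set $R$, and fix distinct $x,y\in U$. Let $G=(Z,E)$ be a graph from Theorem~\ref{thm:expanders}, and let $m:=|E|$. The instance $I_G$ contains one copy of $J$ for every edge $e$. In this copy, $x$ is the left endpoint of $e$, $y$ is the right endpoint, and all other variables are private to $e$. Thus $Z$ is a set of variables of $I_G$, and $\|I_G\|=\Theta(m)$.

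An assignment $\alpha$ to the variables of $I_G$ induces an assignment $\alpha_e\in D^U$ on the copy for $e$. It is a solution exactly if $\alpha_e\in R$ for all $e$. Likewise, a set $Y$ of variables induces a set $Y_e\subseteq U$. By Theorem~\ref{thm:expanders},
\begin{equation}\label{eq:cut}
\text{if $Y$ is balanced, then $Y_e$ separates $x$ and $y$ for at least $\gamma m$ edges $e$.}
\end{equation}

\begin{lemma}\label{lem:greedy}
Let $(a,b)\in R_{xy}$ and $0<\delta\le1$. Call a set $Y$ of variables \emph{bad} if there are at least $\delta m$ edges $e$ such that $R^{ab}$ does not split along $Y_e$. If $\sol(I_G)$ is a union of $N$ sets, each of which splits along a bad set, then
\[
N\ge\exp\bigl(\delta^2m/(52|R|)\bigr).
\]
\end{lemma}
\begin{proof}
We call the $N$ sets \emph{rectangles}. A \emph{pattern} is a pair $(e,r)\in E\times R^{ab}$, and a rectangle \emph{misses} this pattern if it contains no $\alpha$ with $\alpha_e=r$.

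\emph{Every rectangle misses patterns on at least $\delta m$ edges.} Let $\mathfrak R$ be a rectangle that splits along the bad set $Y$, and suppose that it misses no pattern on $e$. Given $r,r'\in R^{ab}$, take $\alpha,\alpha'\in\mathfrak R$ with $\alpha_e=r$ and $\alpha'_e=r'$. Since $\mix_Y(\alpha,\alpha')$ is a solution, $\mix_{Y_e}(r,r')$ lies in $R$. It takes its values at $x$ and at $y$ from members of $R^{ab}$, so it lies in $R^{ab}$. Thus $R^{ab}$ splits along $Y_e$. As $Y$ is bad, the claim follows.

\emph{Choosing patterns.} We play $k:=\lceil\delta m/26\rceil$ rounds, starting with all edges unblocked. In each round, we choose a pattern $(e,r)$ on an unblocked edge that is missed by as many of the remaining rectangles as possible, and we discard the rectangles that miss it. We then block every edge that has an endpoint in $e$ or adjacent to an endpoint of $e$. These are at most $1+4+8=13$ edges.

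At the start of any round, at most $13(k-1)<\delta m/2$ edges are blocked. So each remaining rectangle misses at least $\delta m/2$ patterns on unblocked edges. There are at most $m|R|$ patterns in all. By averaging, the round discards at least a fraction $\delta/(2|R|)$ of the remaining rectangles. The number of rectangles left at the end is thus at most
\begin{equation}\label{eq:left}
N\bigl(1-\delta/(2|R|)\bigr)^k\le N\exp\bigl(-\delta^2m/(52|R|)\bigr).
\end{equation}

\emph{One solution contains all chosen patterns.} The chosen edges are pairwise disjoint, so we can set $\alpha_e:=r$ for each chosen pattern $(e,r)$. Give all other left vertices the value $a$ and all other right vertices the value $b$. Because of the blocking, an edge that was not chosen has at most one endpoint on a chosen edge. Its endpoints therefore carry the values $(a,b)$, $(r(x),b)$ or $(a,r(y))$ for some $r\in R^{ab}$. All these pairs are in $R_{xy}$, so we can fill in the private variables and obtain a solution $\alpha$.

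Some rectangle contains $\alpha$. It misses none of the chosen patterns and was never discarded. Hence the quantity in~\eqref{eq:left} is at least $1$.
\end{proof}

\subsection{Lower Bound for DNNF}

\begin{proof}[Proof of Theorem~\ref{thm:FDD}, part 2]
By Lemma~\ref{lem:instances}, we can choose $J,x,y$ such that $R=\sol(J)$ is not blockwise decomposable in $x,y$. By Lemma~\ref{lem:local}, some $R^{ab}$ splits along no set that separates $x$ and $y$. By~\eqref{eq:cut}, every balanced set is then bad for $(a,b)$ and $\delta=\gamma$. If a DNNF of size $s$ represents $\sol(I_G)$, then Lemmas~\ref{lem:rectangles} and~\ref{lem:greedy} give $s^2\ge2^{\Omega(m)}$. Hence $s\ge2^{\Omega(\|I_G\|)}$.
\end{proof}

\subsection{Lower Bound for structured DNNF}

\begin{proof}[Proof of Theorem~\ref{thm:ODD}, part 2]
By Lemma~\ref{lem:instances}, we can choose $J,x,y$ such that $R=\sol(J)$ is not uniformly blockwise decomposable in $x,y$. Let a structured DNNF of size $s$ represent $\sol(I_G)$, and let $Y$ be the single balanced set from Lemma~\ref{lem:rectangles}. For each of the at least $\gamma m$ edges $e$ in~\eqref{eq:cut}, Lemma~\ref{lem:local} gives a pair $(a,b)$ such that $R^{ab}$ does not split along $Y_e$. Some pair occurs for at least $\gamma m/|D|^2$ edges. So $Y$ is bad for this pair and $\delta=\gamma/|D|^2$, and Lemma~\ref{lem:greedy} again gives $s\ge2^{\Omega(\|I_G\|)}$.
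\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both dichotomies of~\cite{BMW} follow from elementary facts about splitting and the existence of expanders. The proof shows in addition that, for a fixed language, ODDs are either of width at most $|D|$ on all instances or of exponential size on some. For FDDs our bound is linear in the number of variables, but has the factor $|D|!$. We leave open whether this factor can be made polynomial in $|D|$.

\end{document}
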